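\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{notat}{Notation}
\newtheorem*{spthm}{Main Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}

\begin{document}
\title[The ideal boundary]{The ideal boundary of the \\ Newtonian $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the horofunction boundary of the Jacobi--Maupertuis metric of
$N$ bodies in $\R^d$, $d\ge2$. At positive energy we classify its points
by an asymptotic velocity and a function attached to the clusters of this
velocity. Over every velocity with collisions there are horofunctions
which are not Busemann points. For three arbitrary masses the
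compactification is an explicit convex body, and the Busemann points are
its extreme points. We also compute the zero energy boundary of three
bodies in the plane for a large open set of masses. The proofs compare
the action of long minimizers with that of an integrable problem.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $N\ge2$ positive masses $m_i$ move in $\R^d$, $d\ge2$, under Newton's
law. We denote by $\X$ the space of configurations $x=(r_1,\dots,r_N)$
with center of mass at the origin, and by $x\cdot y$ and $|x|$ the mass
scalar product and its norm. The motions are the solutions of
\[
\ddot x=\nabla U(x),\qquad
U(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}},
\]
where the $r_{ij}$ are the mutual distances. Let $\phi(x,y;T)$ be the
least value of the action $\int\frac12|\dot\gamma|^2+U(\gamma)$ among
paths from $x$ to $y$ of duration $T$. For $h\ge0$,
\[
\phi_h(x,y)=\inf_{T>0}\,\big(\phi(x,y;T)+hT\big)
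\]
is a distance on $\X$. It extends to collisions the distance of the
Jacobi--Maupertuis metric $2(h+U)|dx|^2$, whose geodesics are the motions
of energy $h$ (see [MV2]). A {\sl horofunction} is a locally uniform limit
\[
u(x)=\lim_{n\to\infty}\big(\phi_h(0,p_n)-\phi_h(x,p_n)\big),
\qquad |p_n|\to\infty ,
\]
and we then say that $p_n$ converges to $u$. The horofunctions form the
{\sl ideal boundary} $\partial_h\X$, and $\X\cup\partial_h\X$ is a compact
metrizable space. The limits of geodesic rays, and more generally of paths
which are minimizing up to a bounded error, are the {\sl Busemann points}
(Definition \ref{defbus}).

Maderna and Venturelli [MV2] proved that horofunctions give global
viscosity solutions of the Hamilton--Jacobi equation, and obtained in this
way hyperbolic motions with any limit shape. In Section 1.3 of that paper
they proposed the study of $\partial_h\X$. The basic questions are what
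its points are, which sequences converge to them, and whether all of them
are Busemann points. The best result so far concerns directions without
collisions.

\begin{thm}[{[MV2], [MV3]}]\label{known}
Let $h>0$ and let $a$ be a collision-free configuration with $|a|^2=2h$.
Every configuration is the origin of a geodesic ray with asymptotic
velocity $a$, and all these rays define the same Busemann point.
\end{thm}

\noindent
In the other directions the known results are about rays. Burgos and
Maderna [Bu-Ma] showed that a ray splits into parabolically expanding
clusters. Polimeni and Terracini [Po-Te] constructed rays with prescribed
cluster velocities and prescribed minimal cluster shapes. Finer
asymptotics are in [BPT] and [Wu], and stability properties of rays and
horofunctions are in [Ya-Zh]. As far as we know, the boundary had not been
determined for any $N\ge3$, and it was not known whether it contains
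anything besides Busemann points.

\begin{notat}
The clusters of $a\in\X$ are the classes of the relation $a_i=a_j$. For a
cluster $J$, let $Z_J\subset\X$ be the space of centered configurations of
the bodies of $J$, the other bodies being put at the origin. Let $Z_a$ be
the orthogonal sum of the $Z_J$, and $\Pi_a$ the orthogonal projection
onto it. For $z,z'\in Z_a$ we put
$\psi(z,z';T)=\sum_J\phi^J(z_J,z'_J;T)$, where $\phi^J$ is the least
action of the isolated cluster $J$. Sums over $J$ omit single bodies.
Finally, $\HH_a$ is the set of locally uniform limits on $Z_a$ of sequences
\begin{equation}\label{wn}
w_n(z)=\psi(0,z_n;T_n)-\psi(z,z_n;T_n),\qquad T_n\to\infty,\quad z_n/T_n\to0 .
\end{equation}
\end{notat}

\noindent
The set $\HH_a$ depends only on the masses in each cluster. It is a single
point when $a$ has no collision.

\begin{spthm}
Let $h>0$. For every $u\in\partial_h\X$ the formulas
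\[
a\cdot x=\lim_{\lambda\to+\infty}\frac{u(\lambda x)}{\lambda},\qquad
w(z)=\lim_{t\to+\infty}\big(u(ta+z)-u(ta)\big),\quad z\in Z_a,
\]
define a pair $(a,w)$ with $|a|^2=2h$ and $w\in\HH_a$. Each such pair
comes from exactly one horofunction $u_{a,w}$. Moreover:
\begin{itemize}
\item[(i)] Let $|p_n|\to\infty$, $T_n=|p_n|/\sqrt{2h}$ and $z_n=\Pi_ap_n$.
Then $p_n$ converges to $u_{a,w}$ if and only if $p_n/T_n\to a$ and
$w_n\to w$.
\item[(ii)] $u_{a,w}$ is a Busemann point if and only if
$w(z)=\sum_Jw_J(z_J)$, where each $w_J$ is a Busemann point of the isolated
cluster $J$ at zero energy.
\end{itemize}
\end{spthm}

For three bodies this gives a complete answer. Let $\Pi_{ij}$ be the
projection onto $Z_{\{i,j\}}$, and let $\K$ be the Minkowski sum of the
closed unit balls of $\X$ and of the three spaces $Z_{\{i,j\}}$.

\begin{thm}\label{three}
For $N=3$, any masses and any $h>0$, the map
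\[
F(x)=\frac{x}{\sqrt{1+|x|^2}}+\sum_{i<j}\frac{\Pi_{ij}x}{\sqrt{1+|\Pi_{ij}x|^2}}
\]
extends to a homeomorphism from $\X\cup\partial_h\X$ onto the convex body
$\K$. In particular $\partial_h\X$ is a sphere of dimension $2d-1$. The
Busemann points correspond to the extreme points of $\K$.
\end{thm}

Return to any $N$. Let $\mu$ be the minimum of $U$ on the unit sphere,
$\M$ the set where it is attained, and $\beta=\sqrt{8\mu}$. For $b\in\M$
the half-line $\R_+b$ is a zero energy ray. Its Busemann function
\[
B_b(x)=\lim_{r\to\infty}\big(\beta\sqrt r-\phi_0(x,rb)\big)
\]
was studied by Percino and S\'anchez-Morgado [Pe-SM].

\begin{thm}\label{long}
Let $\kappa=\phi(0,0;1)$. For all $x,y\in\X$,
\begin{equation}\label{expansion}
\phi(x,y;T)=\kappa T^{1/3}-\max_{b\in\M}\big(B_b(x)+B_b(y)\big)+o(1),
\qquad T\to\infty .
\end{equation}
For $h>0$, every half-line $x+\R_+a$, $a\ne0$, converges to a point of
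$\partial_h\X$. This point is a Busemann point if and only if $a$ has no
collision.
\end{thm}

\noindent
Thus, at positive energy, every horofunction is a Busemann point if and
only if $N=2$.

Our last result concerns zero energy. Moeckel, Montgomery and
S\'anchez-Morgado [MMS] call {\sl spiraling range} the set of three masses
for which all the Euler rest points of McGehee's flow have nonreal
eigenvalues. It contains equal masses, and omits only three small regions
in which one mass dominates. For three bodies in the plane, $\M$ consists
of two circles $\M_+$ and $\M_-$ of equilateral triangles, one for each
orientation.

\begin{thm}\label{zero}
Let $N=3$, $d=2$, with masses in the spiraling range. Then $\partial_0\X$
is the set of all functions
\begin{equation}\label{join}
\max\{B_{b_+}+c_+,\,B_{b_-}+c_-\},\qquad b_\pm\in\M_\pm,
\end{equation}
with $c_\pm\in[-\infty,0]$ and $\max\{c_+,c_-\}=0$. It is homeomorphic to
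the join of $\M_+$ and $\M_-$, which is a $3$-sphere. Its Busemann points
form the two circles $\{B_b:b\in\M_\pm\}$.
\end{thm}

The method comes from the construction of parabolic motions by Maderna and
Venturelli [MV1]. They take a limit of longer and longer minimizers, and
bound by the triangle inequality the excess of their action over that of a
Kepler problem. They then use homogeneity and Lambert's theorem to turn
this bound into control of the shape. In Section \ref{setting} we apply
this scheme with free motion as the model, which confines all minimizers
to tubes of width $t^{2/3}$. The Main Theorem follows in Sections
\ref{construction} and \ref{busemann}. Lambert's theorem gives the
horofunctions of a pair of bodies, and with them Theorem \ref{three}
(Section \ref{secthree}). In Section \ref{seclong} we use the Kepler
comparison at both ends of a minimizer, the limit shape being now an
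unknown. Section \ref{seczero} treats zero energy. The Kepler estimates
are gathered in the Appendix.

For clusters of three or more bodies, the Main Theorem is a reduction to
subsystems and does not give an explicit list. Two questions remain open.

\smallskip\noindent
{\bf Question 1.} For such a cluster, which functions are limits of
\eqref{wn} when $|z_n|\to\infty$? Is $\partial_h\X$ a sphere for $N\ge4$?

\smallskip\noindent
{\bf Question 2.} What is $\partial_0\X$ in the cases not covered by
Theorem \ref{zero}?

\section{\bf Variational setting}\label{setting}

We write $A(\gamma;s,t)$ for the action of $\gamma$ on $[s,t]$. The action
is lower semicontinuous under uniform convergence, and $\phi(x,y;T)$ is
attained by a path, called a {\sl minimizer} (see [Fe-Te]). The
{\sl defect} of $\gamma$ on $[s,t]$ is
$A(\gamma;s,t)-\phi(\gamma(s),\gamma(t);t-s)$. By the triangle inequality,
it does not decrease when the interval is enlarged. We compare $\phi$ with
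the action of a free particle by setting
\[
R(x,y;T)=\phi(x,y;T)-\frac{|x-y|^2}{2T}.
\]
Equivalently, $R$ is the minimum of
$\int_0^T\frac12|\dot\gamma-v|^2+U(\gamma)$, where $v=(y-x)/T$.

The results of this section hold, with the same proofs, if some terms of
$U$ are deleted. They also hold for a Kepler potential on a Euclidean space
of dimension at least two.

\begin{lem}\label{excess}
There is $C_0>0$ such that, for all $x,y\in\X$ and $T,T'>0$,
\[
0\le R(x,y;T)\le C_0T^{1/3},\qquad
R(x,y;T')\le\max\{T/T',T'/T\}\,R(x,y;T).
\]
\end{lem}

\begin{proof}
We average over a family of paths, following Marchal [Mar] (see [Mad] and
[As-Ma] for related bounds). Let $f(t)=\min\{t,T-t\}^{2/3}$, let $\xi$ be a
standard Gaussian vector in $\X$, and put $\gamma(t)=x+tv+f(t)\xi$. Each
$\xi_i-\xi_j$ has a bounded density in $\R^d$, and the inverse of the norm
is locally integrable because $d\ge2$. Hence the mean of $U(\gamma(t))$ is
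at most $C/f(t)$, whatever $x+tv$ is. This gives
\[
R\le C\int_0^T\big(\dot f^2+1/f\big)\,dt\le C_0T^{1/3}.
\]
For the second inequality, change time linearly. The two terms of the
integral defining $R$ are multiplied by $T/T'$ and $T'/T$.
\end{proof}

In particular $\phi_0(x,y)\le C|x-y|^{1/2}$. Suppose now that
$T_n\to\infty$ and $p_n/T_n\to a$, where $a$ may vanish. By Lemma
\ref{excess}, a bounded change of $T_n$ changes $R$ by $O(T_n^{-2/3})$.
Therefore
\begin{equation}\label{shift}
\phi(x,p_n;T_n-\tau)=\phi(x,p_n;T_n)+\tfrac12|a|^2\tau+o(1),
\end{equation}
uniformly for bounded $x$ and $\tau$. With the triangle inequality we get,
for each $\tau>0$ and uniformly for bounded $x,x'$,
\begin{equation}\label{dom}
\phi(x,p_n;T_n)-\phi(x',p_n;T_n)\le\phi(x,x';\tau)+\tfrac12|a|^2\tau+o(1).
\end{equation}
By \eqref{dom} and Lemma \ref{excess}, the functions
\begin{equation}\label{un}
u_n(x)=\phi(0,p_n;T_n)-\phi(x,p_n;T_n)
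\end{equation}
are asymptotically bounded and equicontinuous on compact sets. So every
subsequence has a further subsequence converging locally uniformly to a
continuous function. The same is true of the functions \eqref{wn}, and
their limits satisfy $|w(z)|\le C|z|^{1/2}$.

The next lemma is a counterpart, uniform and in finite time, of the
expansion $ta+O(t^{2/3})$ of Marchal and Saari [Ma-Sa].

\begin{lem}\label{tube}
There is $C_1>0$ such that every path $\gamma:[0,T]\to\X$ with defect at
most $D$ satisfies
\[
\Big|\gamma(t)-\gamma(0)-\frac tT\big(\gamma(T)-\gamma(0)\big)\Big|
\le C_1\big(t^{2/3}+\sqrt{Dt}\,\big),\qquad 0\le t\le T.
\]
\end{lem}

\begin{proof}
Let $v(s)=(\gamma(s)-\gamma(0))/s$. The defect on $[0,s]$ is at most $D$,
so $\int_0^s|\dot\gamma-v(s)|^2\le2(C_0s^{1/3}+D)$. If $t\le s\le2t$, the
Cauchy--Schwarz inequality gives
\[
|v(t)-v(s)|\le\frac1t\int_0^t|\dot\gamma-v(s)|
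\le C\big(t^{-1/3}+\sqrt{D/t}\,\big).
\]
Adding these inequalities along the times $t,2t,4t,\dots,T$, we obtain a
bound of the same form for $|v(t)-v(T)|$.
\end{proof}

\section{\bf Construction of the horofunctions}\label{construction}

Fix $a\neq0$, and put $h=|a|^2/2$ and $\Pi=\Pi_a$. The aim of this section
is the following result.

\begin{thm}\label{corr}
Let $T_n\to\infty$, $p_n/T_n\to a$ and $z_n=\Pi p_n$. Suppose that the
functions \eqref{un} converge to $u$ and the functions \eqref{wn} converge
to $w$. Let $E_t$ be the closed ball of center $ta$ and radius
$(C_1+1)t^{2/3}$, and put
\[
M_t(x)=\sup_{x'\in E_t}\big(a\cdot x'+w(\Pi x')-\phi(x,x';t)\big).
\]
Then $u(x)=a\cdot x+O(|x|^{1/2})$ as $|x|\to\infty$, and
\[
u(x)=\lim_{t\to\infty}\big(M_t(x)-M_t(0)\big),\qquad
w(z)=\lim_{t\to\infty}\big(u(ta+z)-u(ta)\big).
\]
In particular, $u$ and the pair $(a,w)$ determine each other.
\end{thm}

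Write $U=V+W$, where $V$ contains the terms internal to the clusters of
$a$. The function $W$ is homogeneous of degree $-1$, and Lipschitz on some
ball of center $a$ and radius $2\rho$. The function $V$ depends only on
$\Pi x$, and $\Pi a=0$. If $x=y+z$ and $x'=y'+z'$ are the decompositions
along $Z_a^\perp\oplus Z_a$, the least action for the potential $V$ is
\begin{equation}\label{split}
\phi^V(x,x';T)=\frac{|y-y'|^2}{2T}+\psi(z,z';T).
\end{equation}
Inside the tubes of Lemma \ref{tube}, the contribution of $W$ hardly
depends on the path. It is the logarithmic term familiar from long range
scattering and from the renormalized action of [Po-Te].

\begin{lem}\label{decouple}
Given $L>0$, there are $t_0\ge1$ and $C$ with the following property. Let
$t_0\le t<T$ and $|v-a|\le\rho$.
\begin{itemize}
\item[(a)] If $|\gamma(s)-sv|\le Ls^{2/3}$ on $[t,T]$, then
$\big|\int_t^TW(\gamma)\,ds-W(v)\log(T/t)\big|\le Ct^{-1/3}$.
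\item[(b)] If $|x-tv|\le Lt^{2/3}$, then
\[
\big|\phi(x,Tv;T-t)-\phi^V(x,Tv;T-t)-W(v)\log(T/t)\big|\le Ct^{-1/3}.
\]
\end{itemize}
\end{lem}

\begin{proof}
If $Lt_0^{-1/3}\le\rho$, then
$W(\gamma(s))=s^{-1}W(\gamma(s)/s)=s^{-1}W(v)+O(s^{-4/3})$. This proves
(a). For (b), parametrize by $[t,T]$ the paths from $x$ to $Tv$. The affine
one stays within $Lt^{2/3}$ of $sv$. By Lemma \ref{tube}, the minimizers
for $U$ and for $V$ both stay within $(L+C_1)s^{2/3}$ of $sv$. Use each of
them as a test path for the other problem, and apply (a) with $L+C_1$ in
place of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
Fix a large $t$ and $x'\in E_t$. For large $n$, Lemma \ref{decouple}(b)
applies to both $x'$ and $ta$, with $T=T_n$, $v=p_n/T_n$ and $L=C_1+2$.
Subtract the two estimates, so that the logarithms cancel, and let
$n\to\infty$. By \eqref{shift} and \eqref{split},
\begin{equation}\label{far}
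u(x')-u(ta)=a\cdot(x'-ta)+w(\Pi x')+O(t^{-1/3}),
\end{equation}
uniformly for $x'\in E_t$. Taking $x'=ta+z$ gives the formula for $w$.

Next let $|x|<t^{2/3}$. By Lemma \ref{tube}, for large $n$ a minimizer from
$x$ to $p_n$ lies in $E_t$ at time $t$. Hence
\[
\phi(x,p_n;T_n)=\inf_{x'\in E_t}\big(\phi(x,x';t)+\phi(x',p_n;T_n-t)\big),
\]
and \eqref{shift} gives
$u(x)=\sup_{x'\in E_t}(u(x')-\phi(x,x';t))-ht$. Inserting \eqref{far} and
using $u(0)=0$, we obtain
\[
u(x)=M_t(x)-M_t(0)+O(t^{-1/3}),\qquad\text{uniformly for }|x|<t^{2/3}.
\]
This proves the formula for $u$.

Finally, $w(\Pi x')$ and $R(x,x';t)$ are $O(t^{1/3})$ on $E_t$, and
$a\cdot x'-|x'-x|^2/2t$ is largest at the point $x+ta$ of $E_t$. So
$M_t(x)=a\cdot x+ht+O(t^{1/3})$. The choice $t^{2/3}=2|x|$ yields
$u(x)=a\cdot x+O(|x|^{1/2})$.
\end{proof}

It remains to pass from fixed time to free time.

\begin{lem}\label{freetime}
Let $h>0$, $|p_n|\to\infty$ and $T_n=|p_n|/\sqrt{2h}$. Then, locally
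uniformly in $x$,
\[
\phi_h(x,p_n)=\phi(x,p_n;T_n)+hT_n+o(1).
\]
\end{lem}

\begin{proof}
Put $T_*=|p_n-x|/\sqrt{2h}=T_n+O(1)$ and $R(T)=R(x,p_n;T)$. Then
\[
\phi(x,p_n;T)+hT=2hT_*+\frac{h(T-T_*)^2}{T}+R(T).
\]
Only times with $h(T-T_*)^2/T\le C_0T_*^{1/3}$ matter for the infimum. For
these, $\delta=|T-T_*|=O(T_*^{2/3})$, and Lemma \ref{excess} gives
\[
\frac{h\delta^2}{T}+R(T)-R(T_*)\ge\frac{h\delta^2}{2T_*}-C\delta\,T_*^{-2/3}
\ge-C'T_*^{-1/3}.
\]
So the infimum is $2hT_*+R(T_*)+o(1)$, and so is the value at $T=T_n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, except {\rm(ii)}]
By Lemma \ref{freetime}, $p_n$ converges to $u$ exactly when the functions
\eqref{un}, with $T_n=|p_n|/\sqrt{2h}$, do. From any subsequence we can
extract one along which $p_n/T_n$, $u_n$ and $w_n$ all converge. Theorem
\ref{corr} then gives the two formulas, the injectivity of
$u\mapsto(a,w)$, and (i).

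Conversely, let $|a|^2=2h$, and let $w\in\HH_a$ be defined by $(z_n,T_n)$.
For large $n$ choose $\lambda_n>0$ such that $p_n=\lambda_na+z_n$ has norm
$|a|T_n$. Then $p_n/T_n\to a$, so the limit points of $p_n$ have the pair
$(a,w)$.
\end{proof}

\section{\bf Busemann points}\label{busemann}

The following definition adapts Rieffel's notion of almost geodesic [Ri].

\begin{defi}\label{defbus}
A path $\gamma:[0,\infty)\to\X$ is an almost ray of energy $h\ge0$ if the
nondecreasing limit
\[
f_\gamma(x)=\lim_{T\to\infty}\big(A(\gamma;0,T)+hT-\phi_h(x,\gamma(T))\big)
\]
is finite. It is a ray if $f_\gamma(\gamma(0))=0$. The Busemann points are
the functions $f_\gamma-f_\gamma(0)$, where $\gamma$ is an almost ray.
\end{defi}

Every path on $[0,\infty)$ has infinite action. Otherwise
$|\gamma(t)|=O(\sqrt t)$, and $U(\gamma)\ge\mu/|\gamma|$ would not be
integrable. Hence an almost ray tends to infinity, and it converges to its
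Busemann point.

\begin{lem}\label{almost}
If the defect of $\gamma$ on $[0,T]$ is bounded in $T$, then
$\gamma(t)=ta+O(t^{2/3})$ for some $a\in\X$. A path is an almost ray of
energy $h$ if and only if its defect is bounded and $|a|^2=2h$. In that case
\[
f_\gamma(x)=\lim_{T\to\infty}\big(A(\gamma;0,T)-\phi(x,\gamma(T);T)\big).
\]
\end{lem}

\begin{proof}
Suppose the defect is bounded. By Lemma \ref{tube}, the mean velocities on
$[0,t]$ and $[0,T]$ differ by $O(t^{-1/3})$ for $T\ge t\ge1$. This gives
$a$. Put $k=|a|^2/2$. The quantity $A(\gamma;0,T)-\phi(x,\gamma(T);T)$ is
nondecreasing in $T$, and bounded when $x=\gamma(0)$. By \eqref{dom} its
limit $f$ is finite everywhere, and $f(x')-f(x)\le\phi_k(x,x')$. By
\eqref{shift}, $f(\gamma(t))\ge A(\gamma;0,t)+kt$. Therefore
\[
A(\gamma;0,t)-\phi(x,\gamma(t);t)\le A(\gamma;0,t)+kt-\phi_k(x,\gamma(t))\le f(x).
\]
So $\gamma$ is an almost ray of energy $k$, and $f_\gamma=f$.

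Conversely, an almost ray of energy $h$ has bounded defect, since
$\phi_h\le\phi+hT$. By Lemma \ref{excess}, $A(\gamma;0,T)=kT+o(T)$, and
$\phi_h(\gamma(0),\gamma(T))\le(k/\lambda+h\lambda)T+o(T)$ for each
$\lambda>0$. Thus $k+h\le k/\lambda+h\lambda$ for all $\lambda>0$, which
forces $k=h$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)} of the Main Theorem]
Let $\gamma(s)=sa+O(s^{2/3})$ be a path with locally finite action. We
claim that its defect for $U$ is bounded if and only if its defect for $V$
is. By \eqref{shift} and \eqref{dom}, we may replace $[0,T]$ by $[t,T]$,
with $t$ fixed and large. If $v=\gamma(T)/T$, then
$|\gamma(s)-sv|\le Ls^{2/3}$ on $[1,T]$, with $L$ independent of $T$. By
Lemma \ref{decouple}, the two defects on $[t,T]$ differ by at most
$2Ct^{-1/3}$ for large $T$. This proves the claim. By \eqref{split}, the
defect for $V$ is the sum of the defects of the components $\zeta_J$ of
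$\Pi\gamma$ and of the free particle defect of $\gamma-\Pi\gamma$.

Let $\gamma$ be an almost ray of energy $h$, with velocity $a$. Each
$\zeta_J$ has bounded defect and zero asymptotic velocity, so it is an
almost ray of energy zero. Apply Theorem \ref{corr} to $p_n=\gamma(n)$,
$T_n=n$. By Lemma \ref{almost}, the Busemann point of $\gamma$ is $u_{a,w}$,
where $w$ is the sum of the Busemann points of the $\zeta_J$.

Conversely, given zero energy almost rays $\zeta_J$, put
$\gamma(s)=sa+\sum_J\zeta_J(s)$ for large $s$, and complete it by any
initial arc of finite action. By the claim and Lemma \ref{almost},
$\gamma$ is an almost ray of energy $h$. Its Busemann point has just been
computed.
\end{proof}

\section{\bf Proof of Theorem \ref{three}}\label{secthree}

A cluster $J$ of two bodies is a Kepler problem on $Z_J\simeq\R^d$. By
Proposition \ref{kepler} of the Appendix, its contribution to \eqref{wn}
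converges if and only if $z_{n,J}/\sqrt{1+|z_{n,J}|^2}$ tends to a point
$\xi$ of the closed unit ball. Distinct points $\xi$ give distinct limits,
and the Busemann points are those with $|\xi|=1$.

Let $N=3$, and for a sequence $p_n$ tending to infinity consider the limits
\[
e=\lim\frac{p_n}{|p_n|},\qquad
\xi_{ij}=\lim\frac{\Pi_{ij}p_n}{\sqrt{1+|\Pi_{ij}p_n|^2}} .
\]
If $\Pi_{ij}e\ne0$, then $\xi_{ij}=\Pi_{ij}e/|\Pi_{ij}e|$. The equality
$\Pi_{ij}e=0$ means that $\{i,j\}$ is a cluster of $e$. It holds for at
most one pair, and then $\xi_{ij}$ can be any point of the closed unit ball
of $Z_{\{i,j\}}$. By the Main Theorem, $p_n$ converges exactly when these
limits exist, and the points of $\partial_h\X$ correspond bijectively to
the data $(e,\xi_{ij})$ just described.

A face of a Minkowski sum is the sum of the faces with the same outer
normal. So the face of $\K$ with normal $e$ consists of the points
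$e+\sum\xi_{ij}$, for the same data. Every point of $\K$ lies in a unit
ball contained in $\K$, so a boundary point has only one outer unit normal.
Hence $(e,\xi_{ij})\mapsto e+\sum\xi_{ij}=\lim F(p_n)$ is a bijection from
$\partial_h\X$ onto $\partial\K$.

The map $F$ is the gradient of a function with positive definite Hessian,
so it is an injective local diffeomorphism. It takes values in the
interior of $\K$, and $F(p)$ approaches $\partial\K$ as $|p|\to\infty$.
Its image is therefore the whole interior. The extension of $F$ is thus a
bijection onto $\K$. It is continuous along sequences of the dense subset
$\X$, hence continuous, and by compactness it is a homeomorphism. The
extreme points of $\K$ are those of its faces, that is, the points with all
$|\xi_{ij}|=1$. By part (ii) of the Main Theorem these are the Busemann
points. \qed

\smallskip
In particular the Busemann points are not dense in the boundary. The rays
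of [MV2] and [Po-Te] realize all data with $|\xi_{ij}|=1$, so here every
Busemann point is the limit of a true ray. The compactification defined by
the limits $(e,\xi_{ij})$ is known in quantum scattering as the
Georgescu--Vasy space (see [AMN]).

\section{\bf Proof of Theorem \ref{long}}\label{seclong}

As in [MV1], we compare $U$ with the Kepler potential $\mu/|x|\le U(x)$ on
$\X$. For a unit vector $e$, let $\theta\in[0,\pi]$ be the angle between
$x$ and $e$, and put
\[
K_e(x)=\beta\sqrt{|x|}\,\cos(\theta/2),\qquad
Q_e(x)=\beta\sqrt{|x|}\,\sin(\theta/2).
\]
With $r=|x|$ we have $dK_e^2+dQ_e^2=(2\mu/r)(dr^2+r^2d\theta^2)$. The
action of a path is at least $\int\sqrt{2U}\,|dx|$, so
\begin{equation}\label{flat}
\phi_0(x,y)^2\ge\big(K_e(x)-K_e(y)\big)^2+\big(Q_e(x)-Q_e(y)\big)^2 .
\end{equation}
In particular $\phi_0(x,y)\ge\beta\,\big|\sqrt{|x|}-\sqrt{|y|}\big|$, with
equality on the half-lines $\R_+b$, $b\in\M$. The limit defining $B_b$ is
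therefore nondecreasing, and
\begin{equation}\label{BK}
B_b\le K_b,\qquad B_b(rb)=\beta\sqrt r .
\end{equation}

\begin{lem}\label{connect}
Let $b\in\M$ and $\lambda\in\{\frac12,2\}$. If $|p|=r$ and the angle
$\theta$ between $p$ and $b$ is small enough, then
\[
\phi_0(p,\lambda rb)\le\beta\,|\sqrt\lambda-1|\sqrt r+C\sqrt r\,\theta^2 .
\]
Consequently $B_b(x)\ge\beta\sqrt r-\phi_0(x,p)-C\sqrt r\,\theta^2$ for
all $x$.
\end{lem}

\begin{proof}
By homogeneity take $r=1$. The integral of $\sqrt{2U}$ along the segment
from $p$ to $\lambda b$ bounds $\phi_0(p,\lambda b)$ from above. As a
function on the unit sphere it is smooth near $b$. It is at least
$\beta|\sqrt\lambda-1|$, with equality at $b$. Taylor's formula gives the
first inequality. The second follows from
$B_b(x)\ge\beta\sqrt{2r}-\phi_0(x,2rb)$.
\end{proof}

For a path $\gamma$ put $D_e(\gamma,t)=A(\gamma;0,t)-K_e(\gamma(t))$. By
\eqref{flat}, this excess over the Kepler action is nondecreasing in $t$.

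\begin{prop}\label{rigid}
If $D_e(\gamma,t)$ has a finite limit $D$ as $t\to\infty$, then $e\in\M$
and $B_e(\gamma(0))\ge-D$.
\end{prop}

\begin{proof}
Let $k(t)$ and $q(t)$ be the values of $K_e$ and $Q_e$ at $\gamma(t)$. The
action tends to infinity, hence so does $k$. Given $\epsilon>0$, choose $s$
with $D-D_e(\gamma,s)\le\epsilon$. For $t\ge s$ we have
$A(\gamma;s,t)\le k(t)-k(s)+\epsilon$, and \eqref{flat} gives
\[
(q(t)-q(s))^2\le2\epsilon\,(k(t)-k(s))+\epsilon^2 .
\]
Since $\epsilon$ is arbitrary, $q^2/k\to0$. So the norm $r$ of $\gamma(t)$
and its angle $\theta$ with $e$ satisfy $r\to\infty$, $\theta\to0$ and
$\sqrt r\,\theta^2\to0$.

If $e\notin\M$, there is $\delta>0$ such that
$U(\gamma)\ge(1+\delta)^2\mu/|\gamma|$ at large times. Then
$A(\gamma;s,t)\ge(1+\delta)(k(t)-k(s))$ for large $s$, contrary to
$D<\infty$. So $e\in\M$, and Lemma \ref{connect} gives
\[
B_e(\gamma(0))\ge\beta\sqrt r-A(\gamma;0,t)-o(1)\ge-D_e(\gamma,t)-o(1).\qedhere
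\]
\end{proof}

\begin{lem}\label{notbus}
Let $w\le\beta\sqrt{|x|}$ be a function on $\X$. Suppose that
$w(rb)-\beta\sqrt r$ is bounded below, for $r>0$, for two distinct unit
vectors $b$. Then $w$ is not a Busemann point at zero energy.
\end{lem}

\begin{proof}
Suppose $w=f_\gamma-f_\gamma(0)$, and let $e_t=\gamma(t)/|\gamma(t)|$. Then
\[
A(\gamma;0,t)\le f_\gamma(\gamma(t))\le K_{e_t}(\gamma(t))+f_\gamma(0).
\]
By \eqref{flat},
$A(\gamma;0,t)-\phi_0(x,\gamma(t))\le K_{e_t}(x)+f_\gamma(0)$. Hence
$w\le K_e$ for a limit point $e$ of $e_t$. But
$K_e(rb)-\beta\sqrt r\to-\infty$ unless $b=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Let $S\le\phi$ be the least action of the Kepler problem on $\X$. The two
functions agree when both ends lie on a half-line $\R_+b$, $b\in\M$. In
particular $\kappa=S(0,0;1)$.

Join $x$ to $rb$ and $rb$ to $y$ by fixed paths, and spend the remaining
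time on a radial minimizer from $rb$ to itself. By Proposition
\ref{kepler}(a),
\[
\limsup_{T\to\infty}\big(\phi(x,y;T)-\kappa T^{1/3}\big)
\le\phi_0(x,rb)+\phi_0(y,rb)-2\beta\sqrt r .
\]
Letting $r\to\infty$, we bound the upper limit by $-B_b(x)-B_b(y)$, for
every $b\in\M$.

Let $\ell$ be the lower limit, attained along $T_n$, and let $\gamma_n$ be
minimizers from $x$ to $y$ in time $T_n$. By Lemmas \ref{excess} and
\ref{tube}, their actions on $[0,t]$ and $[T_n-t,T_n]$ are bounded for each
$t$. By Ascoli's theorem we may assume that $\gamma_n$ and
$\gamma_n(T_n-\cdot)$ converge locally uniformly to paths $\gamma^+$ and
$\gamma^-$. Bound the action on $[t,T_n-t]$ from below by $S$. Proposition
\ref{kepler}(a) and lower semicontinuity give
\[
\ell\ge\min_{|e|=1}\big(D_e(\gamma^+,t)+D_e(\gamma^-,t)\big)
\qquad\text{for all }t>0 .
\]
The sets of unit vectors $e$ for which this sum is at most $\ell$ are
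compact, nonempty and decreasing in $t$. Take $e$ in their intersection.
Both excesses are then bounded, and Proposition \ref{rigid} gives
$e\in\M$ and $\ell\ge-B_e(x)-B_e(y)$. This proves \eqref{expansion}, and
shows that the maximum is attained.

Consider now a half-line $x+\R_+a$, with $|a|^2=2h$. Its projection
$c=\Pi_ax$ is constant. By the Main Theorem and by \eqref{expansion},
applied to each cluster, it converges to $u_{a,w}$, where $w=\sum_Jw_J$ and
\[
w_J(z)=\max_b\big(B_b(z)+B_b(c_J)\big)-\max_bB_b(c_J).
\]
Here $\M$, $\beta$ and $B_b$ are those of the cluster $J$. By \eqref{BK},
$w_J\le\beta\sqrt{|z|}$, and $w_J(rb)-\beta\sqrt r$ is bounded below for
each $b\in\M$. Since $\M=-\M$, Lemma \ref{notbus} shows that $w_J$ is not a
Busemann point. By part (ii) of the Main Theorem, $u_{a,w}$ is a Busemann
point exactly when no cluster has two or more bodies.
\end{proof}

\section{\bf Proof of Theorem \ref{zero}}\label{seczero}

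In this section $N=3$, $d=2$, $h=0$, and the masses are in the spiraling
range. Any two distinct configurations $x,y$ are joined by a path of action
$\phi_0(x,y)$, which we call a {\sl segment} [DL-Ma]. It has zero energy,
and it is a collision-free solution at interior times ([Mar], [Fe-Te]).

McGehee's variables are $r=|\gamma|$, $q=\gamma/r$, $y=\sqrt r\,\dot\gamma$
and $v=q\cdot y$, with time $d\tau=r^{-3/2}dt$. At zero energy the pair
$(q,y)$, which is invariant under scaling, follows an autonomous flow, and
\begin{equation}\label{mcgehee}
r'=vr,\qquad q'=y-vq,\qquad 2v'=|q'|^2=2U(q)-v^2 .
\end{equation}
Put $v_0=\sqrt{2\mu}$ and $\Gamma=\{(b,v_0b):b\in\M\}$. We use three known
facts.
\begin{itemize}
\item[(F1)] $\Gamma$ is a normally hyperbolic manifold of rest points
[MMS, Section 4]. So, for small $\epsilon$, its closed
$\epsilon$-neighborhood contains no other rest point, and every orbit arc
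in this neighborhood has length at most $C\epsilon$.
\item[(F2)] The orbit of every ray converges to a point of $\Gamma$
[MMS, Theorem 1].
\item[(F3)] A solution issued from triple collision has zero angular
momentum, and its orbit converges to a rest point as $\tau\to-\infty$
(Sundman and Siegel, see [Si-Mo]).
\end{itemize}
If $\sigma$ is a segment issued from $0$, the segments
$\lambda^{2/3}\sigma(t/\lambda)$ converge, as $\lambda\to\infty$, to the
homothetic motion of the rest point in (F3). That motion is therefore a
ray, and by (F2) its shape belongs to $\M$. We call it the {\sl initial
shape} of $\sigma$.

Let $\Sigma_+$ and $\Sigma_-$ be the closures, in the unit sphere of $\X$,
of the sets of positively and negatively oriented triangles. Their
intersection $\Sigma_0$ consists of the collinear configurations.

\begin{lem}\label{unique}
If $s\in\Sigma_\pm$, exactly one segment from $0$ to $s$ has its initial
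shape $b_\pm(s)$ in $\M_\pm$. There are no other segments from $0$ to $s$.
\end{lem}

\begin{proof}
We use the convexity of $U$ in the squared mutual distances, the variables
of [Al-Ch]. Put $c=\phi_0(0,s)$. Rescale two segments from $0$ to $s$ so
that they have duration one. We get paths $\sigma_1,\sigma_2$ ending at
$\lambda_k^{1/2}s$, with actions $c\lambda_k^{1/4}$. View
$\sigma=(\sigma_1,\sigma_2)/\sqrt2$ as a path of three bodies in $\R^4$.
Its kinetic energy and its squared mutual distances are the averages of
those of $\sigma_1$ and $\sigma_2$. So its action is at most
$c(\lambda_1^{1/4}+\lambda_2^{1/4})/2$, with equality only if $\sigma_1$
and $\sigma_2$ have the same mutual distances at all times.

There is a planar path with the mutual distances of $\sigma$ and no larger
action. Indeed, write two centered triangles of $\R^4$ as $Px$ and $P'x'$,
where $P,P':\R^2\to\R^4$ are linear isometries. The contraction $P^TP'$ is
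a convex combination of elements of $O(2)$, so one of these, $O$, satisfies
$|x-Ox'|\le|Px-P'x'|$. Apply this successively along subdivisions of
$[0,1]$, interpolate linearly, and let the mesh tend to zero.

The action of the resulting path is at least
$c((\lambda_1+\lambda_2)/2)^{1/4}$. By strict concavity
$\lambda_1=\lambda_2$, and the mutual distances agree. For small $t$ we thus
have $\sigma_2(t)=O(t)\sigma_1(t)$, with $O(t)\in O(2)$ smooth. Both
angular momenta vanish, so $O$ is constant, and $\sigma_2=O\sigma_1$
throughout. Since $Os=s$, either $O$ is the identity, or $s\in\Sigma_0$ and
$O$ is the reflection in the line of $s$. This reflection exchanges $\M_+$
and $\M_-$.

It remains to see that a segment issued from $0$ keeps its orientation. If
it were collinear at an interior time, reflecting its initial part would
give a different segment with the same final part. This is impossible for
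solutions of Newton's equations.
\end{proof}

Let $\mathcal B(s)$ be the set of horofunctions which are limits of
sequences with $p_n/|p_n|\to s$.

\begin{prop}\label{fibre}
Every $u\in\mathcal B(s)$ has the form \eqref{join} with
$b_\pm=b_\pm(s)$, where the term of sign $\pm$ is absent if
$s\notin\Sigma_\pm$.
\end{prop}

\begin{proof}
Since $u(x')-u(x)\le\phi_0(x,x')$, the function $u(rb)-\beta\sqrt r$
decreases to a limit $c(b)\in[-\infty,0]$ for each $b\in\M$, and
$u\ge B_b+c(b)$. Given $x$, it suffices to prove equality at $x$ for one of
the shapes $b_\pm(s)$.

Let $\gamma_n$ be segments from $x$ to $p_n$. From
$\phi_0(x,y)\le C|x-y|^{1/2}$ we see that all segments satisfy
$|\gamma(t)-\gamma(t')|\le C|t-t'|^{2/3}$. Along a subsequence, $\gamma_n$
therefore converges to a ray $\gamma$ from $x$ such that
\[
u(\gamma(t))-u(x)=\phi_0(x,\gamma(t)).
\]
The rescaled segments $|p_n|^{-1}\gamma_n(|p_n|^{3/2}t)$ have bounded
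action. Their durations are bounded too, by the H\"older bound and
$U\ge\mu/r$. So we may assume that they converge to a segment $\sigma$ from
$0$ to $s$. Let $b$ be the limit shape of $\gamma$, and $b'$ the initial
shape of $\sigma$.

We claim that $b=b'$. Both convergences are $C^1$ at interior times, since
the limits are collision-free there. Hence there are times $t_n<t_n'$ at
which the orbit of $\gamma_n$ tends to $(b,v_0b)$ and to $(b',v_0b')$
respectively. As $v$ is monotone, it tends to $v_0$ uniformly on
$[t_n,t'_n]$. Suppose that infinitely many of these arcs reach a small
distance $\epsilon$ from $\Gamma$. The $\tau$-time they need to do so tends
to infinity. A limit of the first exit points then has a backward orbit on
which $v=v_0$. By \eqref{mcgehee} it is a rest point, contrary to (F1). So
the arcs eventually stay $\epsilon$-close to $\Gamma$, and
$|b-b'|\le C\epsilon$. This proves the claim.

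Along $\gamma$, the equations \eqref{mcgehee} and $2U(q)\ge v_0^2$ give
\[
\big(r(v_0-v)\big)'\le-\tfrac12r(v_0-v)^2\le0 .
\]
Thus $\int_\tau^\infty|q'|^2=2(v_0-v)\le C/r$. Since $r$ grows
exponentially in $\tau$, summing over unit intervals shows that the angle
$\theta$ between $\gamma$ and $b$ is $O(r^{-1/2})$. In particular
$\sqrt r\,\theta^2\to0$, and Lemma \ref{connect} gives
\begin{align*}
u(\gamma(t))-\beta\sqrt r&\le u(rb/2)-\beta\sqrt{r/2}+o(1),\\
\beta\sqrt r-\phi_0(x,\gamma(t))&\le B_b(x)+o(1).
\end{align*}
Adding these and letting $t\to\infty$, we get $u(x)\le c(b)+B_b(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $u$ be the function \eqref{join}. By \eqref{BK},
$u(rb)-\beta\sqrt r$ tends to $c_\pm$ if $b=b_\pm$, and to $-\infty$ for
every other $b\in\M$. Also $B_b$ depends continuously on $b$, by rotation
invariance. So \eqref{join} defines an embedding of the join of $\M_+$ and
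$\M_-$. Its image contains $\partial_0\X$, by Proposition \ref{fibre}.

The sets $\mathcal B(s)$ are nonempty, and $s\mapsto\mathcal B(s)$ has a
closed graph. Each $\mathcal B(s)$ is connected, being the decreasing
intersection of the compact closures of the connected sets
$\{|p|>k,\ |p/|p|-s|<1/k\}$. For $s\in\Sigma_\pm\setminus\Sigma_0$ we have
$\mathcal B(s)=\{B_{b_\pm(s)}\}$. Such points are dense in $\Sigma_\pm$.
The closed graph and Proposition \ref{fibre} then show that $b_\pm$ is
continuous on $\Sigma_\pm$, and that $B_{b_\pm(s)}\in\mathcal B(s)$ for
$s\in\Sigma_0$ as well. By connectedness, for $s\in\Sigma_0$ the set
$\mathcal B(s)$ is the whole arc of the join from $b_+(s)$ to $b_-(s)$.

We must show that every pair in $\M_+\times\M_-$ arises from some
$s\in\Sigma_0$. Identify $\M_\pm$ with the unit complex numbers, so that
rotations act by multiplication. The maps $b_\pm$ commute with rotations,
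so it suffices to prove that $b_+/b_-$ maps $\Sigma_0$ onto the circle. If
it does not, then $b_+/b_-=e^{if}$ with $f$ real, continuous and rotation
invariant. Extend $f$ to $\Sigma_-$ with the same properties. Then $b_+$
and $e^{if}b_-$ together form a continuous map from the $3$-sphere to the
circle, of degree one on every orbit of the rotations. This is absurd,
because these orbits are contractible in the sphere.

Finally, each $B_b$ is a Busemann point. By Lemma \ref{notbus}, the
functions \eqref{join} with $c_+$ and $c_-$ both finite are not.
\end{proof}

\section*{\bf Appendix: The Kepler action for large times}

Consider the Lagrangian $\frac12|\dot x|^2+\mu/|x|$ on a Euclidean space of
dimension at least two. We keep the notation $\beta$ and $K_e$, so that
$K_e(x)=\beta\sqrt{(|x|+e\cdot x)/2}$. These are the Busemann functions of
the Kepler problem found in [Mad]. Let $S(x,z;T)$ be the least action, and
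$S_1(r,r';T)=S(re,r'e;T)$ the least action on a half-line. By homogeneity,
$S_1(0,0;T)=\kappa T^{1/3}$ with $\kappa=S(0,0;1)$. We use Lambert's
theorem in the form given in [MV1, Section 5] (see also [Al]):
\begin{equation}\label{lambert}
S(x,z;T)=S_1(d_-,d_+;T),\qquad d_\pm=\tfrac12\big(|x|+|z|\pm|x-z|\big).
\end{equation}
Put $G(x,z)=\beta(\sqrt{d_-}+\sqrt{d_+})$. If $\theta$ is the angle between
$x$ and $z$, then
\[
G(x,z)=\beta\Big(|x|+|z|+2\sqrt{|x||z|}\cos\frac\theta2\Big)^{1/2}
=\max_{|e|=1}\big(K_e(x)+K_e(z)\big).
\]
For the last equality, note that the angles of $e$ with $x$ and $z$ have
sum at least $\theta$, so we may take the sum equal to $\theta$. The
maximum is then the length of the sum of two plane vectors of lengths
$\beta\sqrt{|x|}$ and $\beta\sqrt{|z|}$ forming the angle $\theta/2$.

\begin{lem}\label{line}
If $T_n\to\infty$ and $r_n/T_n\to0$, then
$S_1(0,r_n;T_n)-S_1(r,r_n;T_n)\to\beta\sqrt r$, uniformly for $r$ in any
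interval $[0,\rho]$.
\end{lem}

\begin{proof}
The parabolic solution goes from $0$ to $r$ in bounded time, with action
$\beta\sqrt r$. With \eqref{shift} this gives the upper bound. Conversely,
if a minimizer from $0$ to $r_n$ stays in $[0,\rho]$ until time $\tau$,
Lemma \ref{excess} gives $\mu\tau/\rho\le\rho^2/2\tau+C_0\tau^{1/3}$. So it
reaches $r$ in bounded time, and its action up to then is at least
$\beta\sqrt r$. We conclude again by \eqref{shift}.
\end{proof}

\begin{prop}\label{kepler}
Let $T_n\to\infty$, $x_n\to x$ and $z_n/T_n\to0$.
\begin{itemize}
\item[(a)] If $z_n\to z$, then $S(x_n,z_n;T_n)=\kappa T_n^{1/3}-G(x,z)+o(1)$.
Hence $S(0,z_n;T_n)-S(x_n,z_n;T_n)$ tends to
$k_z(x)=G(x,z)-\beta\sqrt{|z|}$.
\item[(b)] If $|z_n|\to\infty$ and $z_n/|z_n|\to e$, the same difference
tends to $K_e(x)$.
\item[(c)] The functions $k_z$ and $K_e$ are pairwise distinct. The
Busemann points at zero energy are exactly the $K_e$.
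\end{itemize}
\end{prop}

\begin{proof}
For (a), use \eqref{lambert} and apply Lemma \ref{line} at each end.

In case (b), $d_-\to(|x|+e\cdot x)/2$ and $d_+=|z_n|+O(1)$. By
\eqref{lambert} and Lemma \ref{line},
\[
S(x_n,z_n;T_n)=S_1(0,d_+;T_n)-K_e(x)+o(1).
\]
A uniform motion between $d_+$ and $|z_n|$ of fixed duration $\tau$ has
action at most $C/\tau+o(1)$. By \eqref{shift}, the numbers
$S_1(0,d_+;T_n)$ and $S_1(0,|z_n|;T_n)$ differ by at most $C/\tau+o(1)$.
Since $\tau$ is arbitrary, (b) follows.

For (c), the function $K_e$ vanishes exactly on $-\R_+e$, whereas $k_z$
tends to infinity in every direction. For a unit vector $e$ we have
$k_z(re)-\beta\sqrt r\to K_e(z)-\beta\sqrt{|z|}$ as $r\to\infty$. The
minimum of this limit over $e$ is $-\beta\sqrt{|z|}$, and for $z\ne0$ it is
attained only at $-z/|z|$. So $k_z$ determines $z$. A zero energy almost
ray tends to infinity, so its Busemann point is some $K_e$, by Lemma
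\ref{almost} and (b). The radial parabolic motions give all the $K_e$.
\end{proof}

\end{document}
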